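\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip=\medskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ve{\varepsilon}
\def\F{\mathbb F}
\def\cO{\mathcal O}

\begin{document}

\title{Markoff Triples and Parallel Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\large\bf Abstract} {\small We give a short proof of the theorem of
Bourgain, Gamburd and Sarnak that the nonzero solutions of Markoff's
equation modulo a prime $p$ have a giant orbit and no small orbit. We prove
it in the stronger form that for large $p$ there is only one orbit. The
conic sections whose rotations have a given order are superposed in one
plane, where a single bound for sets covered by few parallel lines applies.
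The only results quoted are B\'ezout's theorem and the divisor bound.}

\medskip

Strong approximation at a prime $p$ asks whether every solution modulo $p$
of a diophantine equation is the reduction of a solution in integers. When a
group of integral polynomial maps preserves the equation, it is enough to
lift one point from each orbit modulo $p$, and the problem becomes that of
finding the orbits.

For the Markoff surface
\begin{equation}\label{markoff}
X:\quad x_1^2+x_2^2+x_3^2=3x_1x_2x_3,
\end{equation}
the relevant group $\Gamma$ is generated by the permutations of the
coordinates and the three Vieta involutions $R_i$. Here $R_i$ replaces $x_i$
by $3x_jx_k-x_i$, where $\{i,j,k\}=\{1,2,3\}$. Write $X^*(p)$ for the set of
nonzero solutions of \eqref{markoff} in $\F_p^3$. It contains the reduction
of $(1,1,1)$, so strong approximation is a consequence of the following
statement, which goes back to Baragar \cite{Bar91}.

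\begin{conjecture}\label{conj}
The set $X^*(p)$ is a single $\Gamma$ orbit.
\end{conjecture}

The main theorem of Bourgain, Gamburd and Sarnak in \cite{BGS16a} is an
approximation to this.

\begin{theorem}\label{giant}
Fix $\ve>0$. If $p$ is large, some orbit $\mathcal C(p)$ contains all but at
most $p^\ve$ points of $X^*(p)$, and every orbit in $X^*(p)$ has
$\gg\log p$ points.
\end{theorem}

We obtain it from an explicit criterion. Throughout, $\tau$ denotes the
number of positive integers which divide $p-1$ or $p+1$.

\begin{theorem}\label{main}
If $p>2^{13}\tau^6$, then $X^*(p)$ is a single $\Gamma$ orbit, and it has at
least $p$ points.
\end{theorem}

By the divisor bound $\tau\ll_\ve p^\ve$, the hypothesis holds for all large
$p$. Both parts of Theorem~\ref{giant} therefore follow, with
$\mathcal C(p)=X^*(p)$. So does the second theorem of \cite{BGS16a}, which
allows $O_\ve(x^\ve)$ exceptions $p\le x$ to Conjecture~\ref{conj}. We do
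not consider the extensions in that paper to composite moduli and to
sieving.

Transitivity for large $p$ is known, and our purpose is to simplify its
proof. The first part of Theorem~\ref{giant} is proved in detail in
\cite{BGS16b}, where the second part appears with $(\log p)^{1/3}$ in place
of $\log p$. Chen \cite{Che24} showed that $p$ divides the size of every
orbit. This gives the second part in full, and together with the first it
gives Conjecture~\ref{conj} for large $p$. Martin \cite{Mar25} then proved
Chen's congruence in a few lines. Explicit thresholds are found in
\cite{EFLMT23} and \cite{Jia26}, and a recent preprint of Jabara
\cite{Jab26}, which is partly computer assisted, treats every $p\ge5$.

The proofs in \cite{BGS16b}, \cite{EFLMT23} and \cite{Jia26}, and the one
for large primes in \cite{Jab26}, all construct the giant orbit in three
stages. Each coordinate of a point has an order, defined below. First, a
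point is moved to one with a coordinate of order beyond $\sqrt p$. This
needs a bound for the solutions of an equation in multiplicative subgroups,
which comes from Stepanov's method, from Wronskians as in \cite{CZ13}, or
from the projective incidence theorem of \cite{Bou12}. Second, a coordinate
of maximal order is reached by proving that a family of curves of growing
genus is absolutely irreducible, applying the Riemann Hypothesis for curves,
and sieving. Third, another count of this kind joins the points with a
coordinate of maximal order to one another.

We replace the three stages by one inequality. We take all the coordinates
of an orbit that have the most frequent order, and place their conic
sections in a common plane. The resulting set is covered by few parallel
lines in each of many directions (Lemma~\ref{plane}). A bound for such sets
(Lemma~\ref{lines}) shows that the coordinates of an orbit are either very
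few or nearly all of $\F_p$. Chen's congruence excludes the first case. Any
two orbits then share a coordinate of order $p-1$, and so they coincide.

The rotations and Lemma~\ref{conic} are from \cite{BGS16b}, and the proof of
Lemma~\ref{divisible} is Martin's. Lemma~\ref{lines} is a version, for
families of parallel lines, of the Szemer\'edi--Trotter theorem in
characteristic $p$ due to Lewko \cite{Lew26} and independently to Miao and
Xie \cite{MX26}. Its proof adapts Lewko's method of forcing high contact
along auxiliary parallel lines and comparing with a directional derivative.
What we believe to be new is the reduction in Lemma~\ref{plane}, and the
resulting way of joining orbits without counting points on curves. All four
lemmas are proved in full.

We begin with the rotations. Let $p>5$ and let $K$ be an algebraic closure
of $\F_p$. After multiplying the coordinates by $3$ we may take the equation
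to be
\begin{equation}\label{scaled}
x_1^2+x_2^2+x_3^2=x_1x_2x_3,
\end{equation}
with $R_i$ replacing $x_i$ by $x_jx_k-x_i$. A point of $X^*(p)$ has at most
one zero coordinate.

Every $a\in\F_p$ can be written as $r+r^{-1}$ with $r\in K^*$, uniquely up
to inverting $r$. The \emph{order} of $a$ is the multiplicative order of
$r$. Since $a^p=a$ we have $r^p=r^{\pm1}$, so the order divides $p-1$ or
$p+1$ and takes at most $\tau$ values. The orders $1$ and $2$ occur only for
$a=2$ and $a=-2$ respectively. At most $t/2$ elements have a given order
$t\ge3$, and exactly $\varphi(p-1)/2$ have order $p-1$.

Let $a\ne\pm2$ and choose $r$. On the conic section consisting of the points
$(a,y,z)\in X^*(p)$, introduce coordinates $(u,v)\in K^2\setminus\{(0,0)\}$
by
\begin{equation}\label{uv}
y=u+v,\qquad z=ru+r^{-1}v.
\end{equation}
Since $y^2-ayz+z^2=(z-ry)(z-r^{-1}y)=-(a^2-4)uv$, equation \eqref{scaled}
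becomes
\begin{equation}\label{hyperbola}
uv=\frac{a^2}{a^2-4}.
\end{equation}
The \emph{rotation} $(a,y,z)\mapsto(a,z,az-y)$ is $R_2$ followed by a
transposition, so it lies in $\Gamma$. In the new coordinates it is
\begin{equation}\label{rotation}
(u,v)\mapsto(ru,r^{-1}v).
\end{equation}

\begin{lemma}\label{conic}
If $a$ has order $p-1$, then all points of $X^*(p)$ having $a$ as a
coordinate lie in one orbit.
\end{lemma}

\begin{proof}
By permuting we may put $a$ in the first place. Here $r$ generates $\F_p^*$,
so $u,v\in\F_p$. Also $a\ne0$, because $0$ has order $4<p-1$. By
\eqref{hyperbola} a point is determined by $u\in\F_p^*$, and by
\eqref{rotation} the rotation permutes the values of $u$ transitively.
\end{proof}

Now let $\cO\subset X^*(p)$ be $\Gamma$-invariant, let $A\subset\F_p$ be the
set of coordinates of its points, and put $N=|A|$. Two coordinates leave at
most two choices for the third, so
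\begin{equation}\label{pairs}
|\cO|\le2N^2.
\end{equation}
Our main observation is that the group generated by \eqref{rotation} depends
only on the order of $a$, while the formula $y=u+v$ does not depend on $a$
at all.

\begin{lemma}\label{plane}
Suppose that $m\ge2$ elements of $A$ have the same order. Then there are
finite sets $V\subset K^2$ and $S\subset K$, with $|V|\ge m^2$ and
$|S|\ge m$, such that for each $s\in S$ the set $V$ is covered by $N$ lines
of slope $s$.
\end{lemma}

\begin{proof}
Let $t$ be the common order. Since $m\ge2$ we have $t\ge3$, and hence
$t\ge2m$. Let $H\subset K^*$ be the subgroup of order $t$. For each of the
$m$ elements $a$, choose a point $(a,y,z)\in\cO$, let $(u_a,v_a)$ be its
coordinates \eqref{uv}, and put
\[
V_a=\{(hu_a,h^{-1}v_a):h\in H\},\qquad V=\bigcup_aV_a.
\]
Each $V_a$ has $t$ points. By \eqref{hyperbola} any one of them determines
$a^2$, so a point lies in at most two of the $V_a$. Thus
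$|V|\ge mt/2\ge m^2$.

The element $r$ attached to $a$ generates $H$. By \eqref{rotation}, every
$(u,v)\in V_a$ therefore represents a point of $\cO$, whose second
coordinate $u+v$ lies in $A$. As $V$ is stable under
$(u,v)\mapsto(hu,h^{-1}v)$, it follows that
\[
hu+h^{-1}v\in A\qquad\text{for all }(u,v)\in V\text{ and }h\in H.
\]
So $V$ is covered by $N$ lines of slope $-h^2$. The set
$S=\{-h^2:h\in H\}$ has at least $t/2\ge m$ elements.
\end{proof}

To bound such sets we use B\'ezout's theorem \cite[\S5.3]{Ful08}: if
$g,G\in K[u,v]$ are nonzero and coprime, then
\begin{equation}\label{bezout}
\sum_{q\in K^2}\dim_K L_q/(g,G)\le\deg g\cdot\deg G,
\end{equation}
where $L_q$ is the local ring of the plane at $q$.

\begin{lemma}\label{lines}
Let $V\subset K^2$ and $S\subset K$ be finite, with $|S|\ge2$. Suppose that
for each $s\in S$ the set $V$ is covered by $N$ lines of slope $s$. Then for
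every integer $D$ with $N\le D\le p$,
\begin{equation}\label{key}
|S|\,(|V|-D)\,(D-N)^2\le2D^4.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $N<D<|V|$. For $s\in S$ let $Q_s$ be the product of the
equations of the $N$ lines. Let $P_j\subset K[u,v]$ be the space of
polynomials of degree less than $j$, which has dimension $j(j+1)/2$. Put
$n=\dim P_D$, $n'=\dim P_{D-N}$ and
\begin{equation}\label{k}
k=\Big\lceil\frac{|S|\,n'}{n}\Big\rceil\ge|S|\,\frac{(D-N)^2}{D^2}.
\end{equation}

We first show that for \emph{every} $s\in K$ there is a nonzero $f\in P_D$
with
\begin{equation}\label{contact}
f\big(q+T(1,s)\big)\equiv0\pmod{T^k}\qquad\text{for all }q\in V.
\end{equation}
This is a homogeneous linear system in the $n$ coefficients of $f$, and the
entries of its matrix are polynomials in $s$ of degree at most $k-1$. Any
$n\times n$ minor $\Delta(s)$ thus has degree at most $(k-1)n<|S|n'$. At
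$s=s_0\in S$, the system is satisfied by the whole $n'$-dimensional space
$Q_{s_0}P_{D-N}$. Pass to a basis of $P_D$ which contains a basis of this
space. This multiplies $\Delta$ by a nonzero constant and makes $n'$ of its
columns divisible by $s-s_0$. Hence $\Delta$ is divisible by
$\prod_{s_0\in S}(s-s_0)^{n'}$, and by its degree it is identically zero.
The system therefore has rank less than $n$ for every $s$, as claimed.

Since $K$ is infinite, we can fix $s$ so that no line of slope $s$ contains
two points of $V$. Take $f$ as in \eqref{contact}. For a polynomial $g$, let
$\nu_q(g)$ be the order of vanishing of $g(q+T(1,s))$ at $T=0$. We claim
that if $g$ is an irreducible factor of $f$ which does not define a line of
slope $s$, then
\begin{equation}\label{factor}
\sum_{q\in V}\nu_q(g)\le2D\deg g.
\end{equation}
In the variables $u$ and $v-su$, such a $g$ has degree between $1$ and $p-1$
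in $u$; this is where $D\le p$ is used. So the directional derivative
$g'=g_u+sg_v$ is nonzero, and having smaller degree it is coprime to $g$.
Because $|S|\ge2$, one of the polynomials $Q_{s_0}$ with $s_0\in S$ is also
coprime to $g$. Put $G=Q_{s_0}g'$, so that $\deg G\le2D$. For $q\in V$ we
have $\nu_q(Q_{s_0})\ge1$ and $\nu_q(g')\ge\nu_q(g)-1$, whence
$\nu_q(G)\ge\nu_q(g)$. Restriction to the line $q+T(1,s)$ therefore maps
$L_q/(g,G)$ onto $K[T]/(T^{\nu_q(g)})$, and \eqref{factor} follows from
\eqref{bezout}.

The other irreducible factors of $f$ define lines of slope $s$, which
together contain at most $D$ points of $V$. At each remaining point of $V$
these factors contribute nothing to $\nu_q(f)$, and $\nu_q(f)\ge k$. Summing
\eqref{factor} over the factors $g$, counted with multiplicity, gives
$k(|V|-D)\le2D^2$. With \eqref{k} this is \eqref{key}.
\end{proof}

These two lemmas leave no room for invariant sets with an intermediate
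number of coordinates.

\begin{proposition}\label{gap}
If a $\Gamma$-invariant subset of $X^*(p)$ has $N>64\tau^3$ distinct
coordinates, then $p-N\le8\tau^{3/2}\sqrt p$.
\end{proposition}

\begin{proof}
Some order is shared by $m\ge N/\tau>2$ of the coordinates. Take $V$ and $S$
from Lemma~\ref{plane}, and let $D=\min(2N,p)$. Since
$m^2\ge N^2/\tau^2\ge4N\ge2D$, we have $|V|-D\ge m^2/2$. Then \eqref{key}
gives $m^3(D-N)^2\le4D^4\le64N^4$, and so
\[
(D-N)^2\le64\tau^3N.
\]
The right side is less than $N^2$, which rules out $D=2N$. Hence $D=p$ and
$(p-N)^2\le64\tau^3p$.
\end{proof}

Small orbits are excluded by Chen's congruence, for which we reproduce
Martin's argument.

\begin{lemma}\label{divisible}
The size of every orbit $\cO\subset X^*(p)$ is divisible by $p$.
\end{lemma}

\begin{proof}
For $x\in X^*(p)$ and $\{i,j,k\}=\{1,2,3\}$, define $w_i(x)\in\F_p$ to be
$x_i/(x_jx_k)$ if $x_jx_k\ne0$, and $1/2$ otherwise. Then
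\[
w_1(x)+w_2(x)+w_3(x)=1,\qquad w_i(x)+w_i(R_ix)=1.
\]
The first identity is \eqref{scaled} if no coordinate vanishes, and
otherwise its terms are $0,\frac12,\frac12$ in some order. The second is
immediate from the formula for $R_i$, which fixes $x_j$ and $x_k$. Since
$R_i$ permutes $\cO$, the second identity gives
$2\sum_{x\in\cO}w_i(x)=|\cO|$ in $\F_p$. Adding over $i$ and using the
first, we find $2|\cO|=3|\cO|$ in $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $X^*(p)$ is not empty. By Lemma~\ref{divisible} and \eqref{pairs},
each orbit $\cO$ in it satisfies
\[
2N^2\ge|\cO|\ge p>2^{13}\tau^6,
\]
so $N>64\tau^3$. Given two orbits, Proposition~\ref{gap} now shows that all
but at most $16\tau^{3/2}\sqrt p$ elements of $\F_p$ are coordinates of
both.

On the other hand $p-1=\sum_{d\mid p-1}\varphi(d)\le\tau\varphi(p-1)$, so
the number of elements of order $p-1$ is
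\begin{equation}\label{primitive}
\frac{\varphi(p-1)}2\ge\frac p{4\tau}>16\tau^{3/2}\sqrt p,
\end{equation}
the last inequality being equivalent to $p>2^{12}\tau^5$. The two orbits
therefore share a coordinate of order $p-1$, and by Lemma~\ref{conic} they
are equal.
\end{proof}

\begin{remark}
The first part of Theorem~\ref{giant} does not require
Lemma~\ref{divisible}. For large $p$, let $\mathcal C(p)$ be the orbit
containing one of the conics of Lemma~\ref{conic}. It has at least $p-1$
points, so Proposition~\ref{gap} applies to it by \eqref{pairs}. Its
complement is invariant and shares with it no coordinate of order $p-1$. By
Proposition~\ref{gap} and \eqref{primitive}, the complement has at most
$64\tau^3$ coordinates, and hence at most $2^{13}\tau^6\le p^\ve$ points.
\end{remark}

\end{document}
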